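\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Zd}{\Z^d}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\operatorname{\mathbb P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fixation and non-fixation in two-type annihilating\\
branching random walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Red and blue balls reproduce as branching random walks on $\Zd$, and opposite
colours cancel in pairs when they meet. Each site starts with one ball, which is
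red with probability $p$, independently of the others. Ahlberg, Griffiths and
Janson proved that every site settles on the majority colour if $p\ne1/2$, and
that no site ever settles if $p=1/2$. We give a short, self-contained proof of
their theorem. Its only moment assumption is that the number of balls in a
litter has finite variance. This removes their conditions on the displacements,
and their third moment condition in dimension one, and so answers a question
from their paper.
\end{abstract}

\section{Introduction}

Put an urn at every point of $\Zd$, and in every urn a ball, red or blue
according to the toss of a coin. Each ball gives birth at rate one to a litter of
balls of its own colour, which are scattered over the urns around it. A red and a
blue ball that find themselves in the same urn are both removed. Does the colour
of a given urn eventually stop changing?

Ahlberg, Griffiths and Janson~\cite{AGJ} showed that it does if the coin is
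biased, and that it does not if the coin is fair. We know of no proof of this
theorem other than theirs, and the purpose of this paper is to give a simpler
one.

Two-type annihilation without branching was studied by Bramson and
Lebowitz~\cite{BL}, who found the rate at which the density decays, and by
Cabezas, Rolla and Sidoravicius~\cite{CRS}, who proved site recurrence. The urn
scheme comes from work of Ahlberg, Griffiths, Janson and Morris~\cite{AGJM} on
finite graphs. A version with branching Brownian motions has since been analysed
by Ahlberg, Angel and Kolesnik~\cite{AAK}.

\subsection{Model and results}

A \emph{configuration} is a function $\zeta\colon\Zd\to\Z$, whose positive values
count red balls and whose negative values count blue balls. We write $\zeta_+$
and $\zeta_-$ for its positive and negative parts, $\|\cdot\|_r$ for the norm of
$\ell^r(\Zd)$, and $*$ for convolution. A configuration is \emph{finite} if
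$\|\zeta\|_1<\infty$.

The branching rule is a probability measure $\Phi$ on finite non-negative
configurations. With $\varphi$ a sample from $\Phi$, set
\[
\mu(x):=\E[\varphi(x)],\qquad \lambda:=\E\|\varphi\|_1,\qquad
m:=\E\|\varphi\|_1^2 .
\]
We call $\Phi$ \emph{irreducible} if the support of $\mu$ generates the group
$\Zd$; in that case $\lambda>0$.

Started from a finite configuration, the annihilating process $(Z_t)_{t\ge0}$ is
the Markov chain with transitions
\begin{equation}\label{rates}
\zeta\ \longmapsto\ \zeta+\operatorname{sgn}(\zeta(y))\,\varphi(\cdot-y)
\quad\text{at rate }|\zeta(y)|\,\Phi(\{\varphi\}),\qquad y\in\Zd .
\end{equation}
Started from an infinite $\zeta\in\{-1,0,1\}^{\Zd}$, it is defined, as
in~\cite{AGJ}, to be the limit of the processes started from the restrictions of
$\zeta$ to growing boxes. We prove in Section~\ref{sec:two} that the limit
exists. In the \emph{$p$-random Bernoulli colouring} the values $\zeta(x)$ are
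independent, equal to $1$ with probability $p$ and to $-1$ otherwise.

\begin{thm}\label{thm:main}
Suppose that $d\ge1$, that $\Phi$ is irreducible, and that $m<\infty$. Start $Z$
from the $p$-random Bernoulli colouring. Then the following holds almost surely
for every $x\in\Zd$.
\begin{enumerate}[\upshape(i)]
\item If $p>\frac12$, then $x$ is red at all sufficiently large times. In fact
$e^{-\lambda t}Z_t(x)\to2p-1$.
\item If $p=\frac12$, then $x$ is red at arbitrarily large times and blue at
arbitrarily large times.
\end{enumerate}
\end{thm}

A process started from a non-negative configuration has no annihilations, and is
called \emph{monochromatic}. Part (i) will follow from a law of large numbers for
such processes.

\begin{thm}\label{thm:mono}
Let $\Phi$ be as in Theorem~\ref{thm:main} and let $p\in[0,1]$. Let $Y$ be the
monochromatic process in which each site independently starts with one ball with
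probability $p$, and with none otherwise. Then $e^{-\lambda t}Y_t(x)\to p$ almost
surely and in $L^2$, for every $x\in\Zd$.
\end{thm}

\begin{remark}
In~\cite{AGJ} both theorems are proved under the further assumptions
\[
\E\Bigl[\Bigl(\sum_x|x|\varphi(x)\Bigr)^2\Bigr]<\infty,\qquad
\E\Bigl[\sum_x|x|^2\varphi(x)\Bigr]<\infty,\qquad
\E\|\varphi\|_1^3<\infty\ \text{ if }d=1 .
\]
The fifth open problem there asks whether the moment conditions are needed, and
in particular whether a second moment is enough when $d=1$. The theorems above
show that all three of these assumptions can be dropped.
\end{remark}

\subsection{Outline of the proof, and its sources}

There are three steps.

\emph{No family is heavy} (Section~\ref{sec:mono}). The number of balls at the
origin in the monochromatic process is a sum of independent non-negative
contributions, one from each initial ball. A counting argument shows that
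eventually all of them are small, and Chernoff's bound then gives
Theorem~\ref{thm:mono}. This replaces the Fourier martingales and the three-term
decomposition of~\cite{AGJ}, along with the appeals to Pruitt's summability
theorem~\cite{Pruitt} and to the moment theorems of Bingham and Doney~\cite{BD}.
Truncation followed by an exponential bound is a classical route to strong laws.
The closest classical result is Chow's theorem~\cite{Chow} that an i.i.d.\
sequence is almost surely Borel summable exactly when its variance is finite.

\emph{Differences are monochromatic} (Section~\ref{sec:two}). If the clocks are
attached to the urns instead of the balls, the difference of two ordered
annihilating processes is a monochromatic process. This one observation
constructs the infinite system and writes it as a difference of two monochromatic
processes. Such a representation was first obtained in~\cite{AGJM}, by means of a
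third colour. Our coupling is the usual basic coupling of particle
systems~\cite{Liggett}, and the observation is a branching version of the tracer
argument in \cite[Section~3.1]{CRS}, which builds on~\cite{BL}.

\emph{Neighbours agree} (Section~\ref{sec:fix}). When $p=1/2$, the contents of
neighbouring urns differ by much less than their typical size. The upper limit of
the normalised content, along suitable times, is therefore shift invariant, hence
constant, and symmetry forces the constant to be positive. This replaces the
central limit theorem, the conditional Paley--Zygmund inequality and the
multi-scale decoupling of~\cite{AGJ}. Playing ergodicity against colour symmetry
is familiar from zero-temperature Ising dynamics; see~\cite{NNS}.

Several ingredients are retained from~\cite{AGJ}: the reduction of fixation to
Theorem~\ref{thm:mono}, the passage from discrete to continuous time, the use of
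quadratic variation and Parseval's formula for second moments, and the idea of
bounding fluctuations from below by conditioning on the initial colouring. No
result of that paper is assumed.

Section~\ref{sec:one} contains the estimates for a single ball on which the three
steps rest. From now on $\Phi$ is irreducible with $m<\infty$, and $C$ denotes
constants that depend only on $\Phi$.

\section{The descendants of a single ball}\label{sec:one}

Let $X$ be the monochromatic process started from one ball at the origin, let
$(\cF_t)$ be its filtration, and put
\[
V_t:=e^{-\lambda t}X_t,\qquad W:=\sup_{t\ge0}\|V_t\|_1 .
\]

\subsection{The mean}

By induction on $k$, the balls of generation $k$ born by time $t$ form a
configuration with mean $t^k\mu^{*k}/k!$. Hence
\begin{equation}\label{mean}
q_t:=\E V_t=\sum_{k\ge0}\pi_k(t)\,(\mu/\lambda)^{*k},
\qquad\text{where }\pi_k(t):=e^{-\lambda t}\frac{(\lambda t)^k}{k!}.
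\end{equation}
Thus $q_t$ is the law at time $t$ of the random walk that jumps by $y$ at rate
$\mu(y)$. In particular $\E\|X_t\|_1=e^{\lambda t}$, so $X$ does not explode.
Neither does the chain~\eqref{rates}, since annihilation only removes balls.

\begin{lemma}\label{lem:walk}
For $T\ge1$ let $Q_T(x):=\sup_{T\le t\le3T}q_t(x)$. Then
\[
\|Q_T\|_\infty\le C/\sqrt T\qquad\text{and}\qquad\|Q_T\|_1\le C\sqrt T .
\]
\end{lemma}

\begin{proof}
Fix $y\ne0$ with $\mu(y)>0$. The position of the walk at time $t$ is $Ny$ plus an
independent vector, where $N$ is Poisson with mean $\mu(y)t$. The largest atom of
$N$ has mass $O(t^{-1/2})$, which gives the first bound.

Next, $\pi_k'(t)=\pi_k(t)(k-\lambda t)/t$. So~\eqref{mean} and the
Cauchy--Schwarz inequality give
\[
\|\partial_tq_t\|_1\le\frac1t\sum_k\pi_k(t)\,|k-\lambda t|\le\sqrt{\lambda/t}.
\]
The second bound follows, since $Q_T\le q_T+\int_T^{3T}|\partial_tq_t|\dd t$.
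\end{proof}

\subsection{Second moments}

By the branching property, $\E[V_t\mid\cF_s]=q_{t-s}*V_s$ for $s\le t$. We
estimate the error
\[
R_{s,t}:=V_t-q_{t-s}*V_s .
\]

\begin{lemma}\label{lem:var}
We have $\E W^2<\infty$. Moreover, for finitely supported
$f\colon\Zd\to\mathbb R$ and $0\le s\le t$,
\begin{equation}\label{var}
\E\|f*R_{s,t}\|_2^2\le m\int_s^te^{-\lambda r}\|f*q_{t-r}\|_2^2\dd r .
\end{equation}
In particular,
\begin{equation}\label{error}
\E\|R_{s,t}\|_2^2\le(m/\lambda)\,e^{-\lambda s}.
\end{equation}
\end{lemma}

\begin{proof}
We use the standard fact that a right-continuous martingale $M$ with paths of
finite variation satisfies
\begin{equation}\label{jumps}
\E\bigl[(M_t-M_s)^2\bigr]=\E\sum_{s<r\le t}(\Delta M_r)^2
\end{equation}
whenever the right-hand side is finite; see \cite[Section~II.6]{Protter}.

For each $x$, the process
$M_r(x):=(f*q_{t-r}*V_r)(x)=\E[(f*V_t)(x)\mid\cF_r]$, $r\le t$, is a piecewise
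smooth martingale, and $M_t-M_s=f*R_{s,t}$. When a litter $\varphi$ is born at
time $r$, the function $M_r$ jumps by a translate of
$e^{-\lambda r}f*q_{t-r}*\varphi$, so
\[
\sum_x(\Delta M_r(x))^2\le e^{-2\lambda r}\,\|\varphi\|_1^2\,\|f*q_{t-r}\|_2^2 .
\]
Litters are born at rate $\|X_r\|_1$, which has mean $e^{\lambda r}$, and each is
a fresh sample from $\Phi$. Summing~\eqref{jumps} over $x$ therefore
gives~\eqref{var}. For~\eqref{error}, take $f=\ind_{\{0\}}$ and use
$\|q_{t-r}\|_2\le1$.

Likewise $\|V_r\|_1$ is a martingale with jumps $e^{-\lambda r}\|\varphi\|_1$, so
$\E\|V_t\|_1^2\le1+m/\lambda$ for all $t$. Doob's inequality gives
$\E W^2<\infty$.
\end{proof}

The last lemma of this section is needed only for $p=1/2$. Let
$\sigma_t:=\|q_t\|_2$.

\begin{lemma}\label{lem:flat}
For every finitely supported $f\colon\Zd\to\mathbb R$,
\[
\limsup_{t\to\infty}\ \sigma_t^{-2}\,\E\|f*V_t\|_2^2
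\le C\Bigl(\sum_xf(x)\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Write $\hat f(u):=\sum_xe^{iu\cdot x}f(x)$ for $u$ in the torus
$(\mathbb R/2\pi\Z)^d$, and let $\mathrm du$ be normalised Lebesgue measure.
By~\eqref{mean},
\[
|\hat q_t(u)|^2=e^{-t\psi(u)},\qquad\text{where }
\psi(u):=2\sum_y\mu(y)\bigl(1-\cos(u\cdot y)\bigr).
\]
The function $\psi$ is continuous, and by irreducibility it vanishes only at $0$.
Since $V_t=q_t+R_{0,t}$ and $\E R_{0,t}=0$, Parseval's formula and~\eqref{var}
give
\[
\E\|f*V_t\|_2^2\le\int|\hat f(u)|^2\,G_t(\psi(u))\dd u,\qquad
G_t(a):=e^{-ta}+m\int_0^te^{-\lambda r-(t-r)a}\dd r .
\]
Now $G_t$ is decreasing, and $G_t(a)\le(1+2m/\lambda)e^{-ta}$ for
$a\le\lambda/2$. Also $\int e^{-t\psi}\dd u=\sigma_t^2$. For
$0<\eps\le\lambda/2$, splitting the integral according to whether $\psi\le\eps$
thus yields
\[
\E\|f*V_t\|_2^2\le C\sigma_t^2\max_{\psi\le\eps}|\hat f|^2
+Ce^{-\eps t}\|f\|_2^2 .
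\]
The last term is $o(\sigma_t^2)$, because the set $\{\psi<\eps/2\}$ has positive
measure. As $\eps\to0$ the maximum tends to $|\hat f(0)|^2$, and the lemma
follows.
\end{proof}

\section{A strong law for the monochromatic process}\label{sec:mono}

Balls of the same colour do not interact. The monochromatic process started from
$\eta\in\{0,1\}^{\Zd}$ can therefore be written as
\begin{equation}\label{families}
e^{-\lambda t}Y_t(x)=\sum_{z\in\Zd}\eta(z)\,V^z_t(x-z),
\end{equation}
where the $V^z$ are independent copies of $V$, independent also of $\eta$. The
sum has mean at most $1$. We first show that its terms become uniformly small.

\begin{lemma}\label{lem:small}
For every $h>0$, almost surely $\sup_zV_t^z(-z)\to0$ as $t\to\infty$ in $h\N$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $T\in\{1,2,4,8,\dots\}$ let $I_T:=h\N\cap[2T,4T]$ and
\[
B_T:=\{x:\ V_t(x)>2\delta\text{ for some }t\in I_T\}.
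\]
The probability that $V^z_t(-z)>2\delta$ for some $z$ and some $t\in I_T$ is at
most $\sum_z\Pr(-z\in B_T)=\E|B_T|$. By the Borel--Cantelli lemma, it is enough
to show that $\sum_T\E|B_T|<\infty$.

For $t\in I_T$ we have $V_t\le Q_T*V_T+|R_{T,t}|$. By Lemma~\ref{lem:walk}, the
function $Q_T*V_T$ has sum at most $CW\sqrt T$ and maximum at most $CW/\sqrt T$.
So it exceeds $\delta$ at no more than $CW\sqrt T/\delta$ sites, and at none
unless $\sqrt T<CW/\delta$. Hence
\[
|B_T|\le\frac{CW}{\delta}\,\sqrt T\;\ind\Bigl\{\sqrt T<\frac{CW}\delta\Bigr\}
+\frac1{\delta^2}\sum_{t\in I_T}\|R_{T,t}\|_2^2 .
\]
Summed over $T$, the first term is a geometric series with sum at most
$4(CW/\delta)^2$, which is integrable by Lemma~\ref{lem:var}. The second term has
mean $O(Te^{-\lambda T})$ by~\eqref{error}, and this is summable too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We may take $x=0$. Put $\xi_z(t):=\eta(z)V_t^z(-z)$. For fixed $t$ these
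variables are independent and non-negative, and their sum $e^{-\lambda t}Y_t(0)$
has mean $p$. Since $\|q_{t/2}\|_2^2\le\|q_{t/2}\|_\infty$, Lemmas~\ref{lem:walk}
and~\ref{lem:var} give
\[
v_t:=\sum_z\E[\xi_z(t)^2]\le\E\|V_t\|_2^2
\le2\|q_{t/2}\|_2^2\,\E W^2+2\E\|R_{t/2,t}\|_2^2=O(t^{-1/2}).
\]
This proves convergence in $L^2$.

Fix $\eps,h>0$. For $t>1$ put $\delta:=\eps/8$ and $\theta:=(2/\eps)\log t$, so
that $e^{-\theta\eps}=t^{-2}$ and $e^{\theta\delta}=t^{1/4}$. For $a\ge0$ we have
$e^{-a}\le1-a+a^2$ and $e^a\le1+a+a^2e^a$. Hence each $\xi=\xi_z(t)$ satisfies
\[
\E e^{-\theta\xi}\le\exp\bigl(-\theta\E\xi+\theta^2\E\xi^2\bigr),\qquad
\E e^{\theta(\xi\wedge\delta)}
\le\exp\bigl(\theta\E\xi+\theta^2t^{1/4}\E\xi^2\bigr).
\]
Multiplying over $z$ and applying Markov's inequality, we get
\[
\Pr\Bigl(\sum_z\xi_z(t)\le p-\eps\Bigr)
+\Pr\Bigl(\sum_z\bigl(\xi_z(t)\wedge\delta\bigr)\ge p+\eps\Bigr)
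\le2t^{-2}\exp\bigl(\theta^2t^{1/4}v_t\bigr)=O(t^{-2}).
\]
Almost surely, then, neither event occurs for large $t\in h\N$. By
Lemma~\ref{lem:small}, the truncation at $\delta$ has no effect for large
$t\in h\N$. As $\eps$ was arbitrary, $e^{-\lambda t}Y_t(0)\to p$ almost surely
along $h\N$.

Finally, $Y_t(0)$ is non-decreasing in $t$, so almost surely all limit points of
$e^{-\lambda t}Y_t(0)$ as $t\to\infty$ lie in
$[pe^{-\lambda h},pe^{\lambda h}]$. Let $h\to0$ along a sequence.
\end{proof}

\section{A construction of the annihilating process}\label{sec:two}

Give each pair $(y,k)\in\Zd\times\Z$ a Poisson clock of rate one, and mark each
ring with a sample from $\Phi$, all independently. For a finite configuration
$\zeta$, define $Z=Z^\zeta$ by $Z_0=\zeta$ and the following rule. When clock
$(y,k)$ rings at time $t$ with mark $\varphi$, add to $Z$ the configuration
\begin{equation}\label{rule}
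\bigl(\ind\{k\le Z_{t-}(y)\}-\ind\{k\le0\}\bigr)\,\varphi(\cdot-y).
\end{equation}
The coefficient equals $\operatorname{sgn}Z_{t-}(y)$ for exactly $|Z_{t-}(y)|$
values of $k$, and is zero for the others. So $Z^\zeta$ is the
chain~\eqref{rates}. We use the same clocks for every $\zeta$.

\begin{lemma}\label{lem:diff}
If $\zeta\le\zeta'$ are finite, then $Z^{\zeta'}-Z^\zeta$ is a monochromatic
process started from $\zeta'-\zeta$.
\end{lemma}

\begin{proof}
Let $D:=Z^{\zeta'}-Z^\zeta$. If $D_{t-}\ge0$, then by~\eqref{rule} a ring of
$(y,k)$ at time $t$ adds to $D$ the configuration
\[
\ind\bigl\{Z^\zeta_{t-}(y)<k\le Z^{\zeta'}_{t-}(y)\bigr\}\,\varphi(\cdot-y).
\]
So $D$ stays non-negative. Whatever the states of the two processes, exactly
$D_{t-}(y)$ of the clocks at $y$ would add a litter to $D$. Hence $D$ is a Markov
chain with the rates~\eqref{rates}.
\end{proof}

\begin{lemma}\label{lem:limit}
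Let $\zeta\in\{-1,0,1\}^{\Zd}$, and let $A_n$ be finite sets increasing to $\Zd$.
Almost surely, for all $x$ and $T$, the path
$(Z_t^{\zeta\ind_{A_n}}(x))_{t\le T}$ is the same for all large $n$. Up to a null
set, the limit $Z^\zeta$ does not depend on the sequence $(A_n)$. Moreover,
\begin{equation}\label{decomp}
Z^\zeta=Y^+-Y^-,
\end{equation}
where $Y^+$ and $Y^-$ are (dependent) monochromatic processes started from
$\zeta_+$ and $\zeta_-$.
\end{lemma}

\begin{proof}
Given finite sets $A$ and $B$, pass from $\zeta\ind_A$ to $\zeta\ind_B$ one site
at a time. By Lemma~\ref{lem:diff}, a change at $z$ adds or subtracts a
monochromatic process started from one ball at $z$. That process reaches $x$ by
time $T$ with probability at most $e^{\lambda T}q_T(x-z)$. Hence
\[
\Pr\bigl(Z_t^{\zeta\ind_A}(x)\ne Z_t^{\zeta\ind_B}(x)\text{ for some }t\le T\bigr)
\le e^{\lambda T}\sum_{z\in A\triangle B}q_T(x-z).
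\]
For $(A,B)=(A_n,A_{n+1})$ these bounds have sum at most $e^{\lambda T}$, and the
Borel--Cantelli lemma gives the first claim. If $(A_n')$ is a second such
sequence, the bound for $(A_n,A_n')$ tends to $0$, which gives the second claim.

Now set $Y^+:=Z^{\zeta_+}$ and $Y^-:=Z^{\zeta_+}-Z^\zeta$. By
Lemma~\ref{lem:diff}, $Y^\pm$ is the limit of monochromatic processes started
from $\zeta_\pm\ind_{A_n}$. These have the laws given by the partial sums
in~\eqref{families} with $\eta=\zeta_\pm$, so $Y^\pm$ has the law given by the
full sum.
\end{proof}

The law of $Z^\zeta$ is determined by the laws of the finite
chains~\eqref{rates}. It therefore does not depend on how those chains are
coupled, and it is the law of the process in~\cite{AGJ}. For the same reason,
$-Z^\zeta$ has the law of $Z^{-\zeta}$. Since the choice of $(A_n)$ does not
matter, translating $\zeta$ together with the clocks translates $Z^\zeta$, almost
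surely.

\section{Fixation and non-fixation}\label{sec:fix}

Let $\zeta$ be the $p$-random Bernoulli colouring, independent of the clocks, and
let $Z:=Z^\zeta$. The processes $Y^+$ and $Y^-$ in~\eqref{decomp} are then those
of Theorem~\ref{thm:mono}, with parameters $p$ and $1-p$.

\subsection{Fixation for $p>1/2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
By~\eqref{decomp} and Theorem~\ref{thm:mono}, almost surely
$e^{-\lambda t}Z_t(x)\to p-(1-p)>0$ for every $x$.
\end{proof}

\subsection{Non-fixation for $p=1/2$}

Let $p=1/2$, and normalise the contents of the urns by setting
\[
S_t(x):=e^{-\lambda t}Z_t(x)/\sigma_t .
\]

\begin{prop}\label{prop:three}
As $t\to\infty$,
\begin{enumerate}[\upshape(a)]
\item $\E[S_t(0)^2]=O(1)$;
\item $\E[(S_t(0)-S_t(x))^2]\to0$ for every $x\in\Zd$;
\item $\E|S_t(0)|\ge1/\sqrt3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be finitely supported. By~\eqref{families}, both of the variables
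$e^{-\lambda t}(f*Y_t^\pm)(0)$ are distributed as
$\sum_z\eta(z)(f*V_t^z)(-z)$, with $\eta$ i.i.d.\ Bernoulli$(\frac12)$. The terms
are independent, so the variance of this sum is at most $\E\|f*V_t\|_2^2$. The
two means cancel in~\eqref{decomp}, and hence
\[
\E\bigl[(f*S_t)(0)^2\bigr]\le4\sigma_t^{-2}\,\E\|f*V_t\|_2^2 .
\]
Lemma~\ref{lem:flat} now gives (a) with $f=\ind_{\{0\}}$, and (b) with
$f=\ind_{\{0\}}-\ind_{\{-x\}}$.

For (c), note that \eqref{decomp} and~\eqref{families} give
\[
H:=\E[S_t(0)\mid\zeta]=\sigma_t^{-1}\sum_zq_t(-z)\,\zeta(z).
\]
This is a weighted sum of independent fair signs with $\E H^2=1$, and so
$\E H^4\le3$. By H\"older's inequality,
$1=\E H^2\le(\E|H|)^{2/3}(\E H^4)^{1/3}$. Thus
$\E|S_t(0)|\ge\E|H|\ge1/\sqrt3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Let $x$ be a neighbour of the origin. By Proposition~\ref{prop:three}(b) there
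are deterministic times $t_n\to\infty$ such that $S_{t_n}(0)-S_{t_n}(x)\to0$
almost surely. Consider
\[
L:=\limsup_{n\to\infty}S_{t_n}(0)\in[-\infty,\infty].
\]
It is a function of the initial colours and the clocks, which form an i.i.d.\
field indexed by $\Zd$. Shifting this field by $x$ turns $L$ into
$\limsup_nS_{t_n}(x)$, which almost surely equals $L$. The shift is ergodic, so
$L$ is almost surely constant. Since $Z$ and $-Z$ have the same law,
$\liminf_nS_{t_n}(0)=-L$ almost surely.

If $L\le0$, it follows that $S_{t_n}(0)\to0$ almost surely. By (a) the
convergence then holds also in $L^1$, contradicting (c). Hence $L>0$. Almost
surely, therefore, $Z_{t_n}(0)$ is positive for infinitely many $n$ and negative
for infinitely many $n$. By translation invariance the same is true at every
site.
\end{proof}

\section{Further directions}

We have not determined whether the remaining moment condition $m<\infty$ can be
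weakened. Chow's theorem~\cite{Chow} suggests that it cannot in
Theorem~\ref{thm:mono} when $d=1$ and the walk has a drift. In higher dimensions,
or without drift, less may be enough.

The paper~\cite{AGJ} also contains two supplements to its main theorem, which we
have not revisited: the existence of the density of red sites, and a variant in
which balls die when they reproduce. For that variant the two steps above that
use monotonicity in time, at the end of Section~\ref{sec:mono} and in
Lemma~\ref{lem:limit}, would need a further argument.

\end{document}
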